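\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \O {\mathcal{O}}
\def \CC {\mathbb{C}}
\def \P {\mathbb{P}}
\def \Aff {\mathbb{A}}
\def \Sing {\mathrm{Sing}\,}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Bounds for smooth weighted complete intersections]{A short proof of the bounds for smooth Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bounds of Przyjalkowski and Shramov for the weights and degrees of a smooth well formed Fano or Calabi--Yau weighted complete intersection follow from one application of the inequality between arithmetic and geometric means. The same argument replaces their quadratic bound for the degrees by a sharp linear one, and tells when their bound for the weights is attained.
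\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

In every dimension there are only finitely many deformation families of smooth Fano varieties, see~\cite{KMM92}, and many of the known ones consist of complete intersections in weighted projective spaces. Listing these requires explicit estimates for the codimension, the weights, and the degrees. The codimension was estimated in~\cite[Theorem~1.3]{CCC11}. The weights and degrees were estimated by V.\,Przyjalkowski and C.\,Shramov in~\cite{PS20}. Their result underlies the classification in dimensions $4$ and $5$ given there, and its recent extension up to dimension~$10$ in~\cite{Qu26}. Other numerical restrictions can be found in~\cite{PST17} and~\cite{Ov23}.

Consider a weighted complete intersection $X$ of multidegree $(d_1,\ldots,d_c)$ in $\P=\P(a_0,\ldots,a_n)$. One calls $X$ an \emph{intersection with a linear cone} if one of the degrees equals one of the weights; the other terms are recalled in~\S\ref{section:smooth}. Our goal is a short proof of the following theorem.

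\begin{theorem}[{\cite[Theorem~1.1]{PS20}}]
\label{theorem:main}
Let $n\ge 2$, and assume that $X$ is smooth, well formed, and not an intersection with a linear cone. Then for all $i$ and $j$ the following inequalities hold:
\begin{itemize}
\item[(i)] $a_i\le n$ and $d_j\le n(n+1)$, if $X$ is Fano;
\item[(ii)] $a_i\le n+1$ and $d_j\le (n+1)^2$, if $X$ is Calabi--Yau.
\end{itemize}
\end{theorem}

We deduce it from a stronger statement, in which nothing is assumed about the canonical class. Put $I(X)=\sum a_i-\sum d_j$.

\begin{theorem}
\label{theorem:strong}
Let $c\ge 1$, and assume that $X$ is smooth, well formed, and not an intersection with a linear cone. Then
$$
2\max_i a_i\le\max_j d_j\le 2\big(\dim X+2-I(X)\big).
$$
\end{theorem}

Thus in the Fano case the weights are at most $\dim X+1$ and the degrees are at most $2\dim X+2$, whatever the codimension is.

As in~\cite{PS20}, we start from three standard relations between the weights and degrees, one of which gives $\prod a_i\le\prod d_j$. In~\cite{PS20} these relations and the codimension bound of~\cite{CCC11} become the constraints of an optimization problem, which is solved by Lagrange multipliers and a case analysis taking ten lemmas. Instead, we arrange the weights and degrees in increasing order and compare the weights term by term with the sequence
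$$
\Big(\underbrace{1,\ldots,1}_{\dim X},\,2,\,d_1,\ldots,d_{c-1},\,\frac{d_c}{2}\Big).
$$
Its product is $\prod d_j$, and the inequality of means shows that its sum is at least $\sum a_i$. This is exactly the upper bound in Theorem~\ref{theorem:strong}. There are no cases to consider, and the codimension bound is not needed. We also prove the three relations, so the only facts about weighted projective varieties that we quote are the description of $\Sing\P$ and the adjunction formula.

The closest earlier argument that we know is~\cite[(2.5), (2.6)]{CCC11}, reused in~\cite[Lemma~3.3]{PS20}. There the inequality of means is applied to the $c$ ratios $d_j/a_{\dim X+j}$, and bounds the $\dim X+1$ smallest weights. What we add is to split $d_c$ into the factors $2$ and $d_c/2$, and to average over all $n+1$ weights. The passage from products to sums is a simple instance of a classical principle of majorization, cf.~\cite{We49}. The same three relations were used in~\cite{Vi22} to compare sums of higher powers of weights and degrees. We know of no proof of Theorem~\ref{theorem:main} other than the original one, but we have not been able to consult the recent monograph~\cite{PS26}.

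In~\S\ref{section:smooth} we describe the cone over a smooth well formed weighted complete intersection. In~\S\ref{section:bound} we prove both theorems and find the cases of equality, which answers a question raised in~\cite[Remark~3.2]{PS20}.

\medskip

\textbf{Notation and conventions.}
We work over $\CC$. Varieties are irreducible and reduced, and Fano and Calabi--Yau varieties have positive dimension.

\section{Smoothness}
\label{section:smooth}

Our references for this section are~\cite{Do82} and~\cite{IF00}. Give the variable $x_i$ the weight $a_i$, so that $\P=\mathrm{Proj}\,\CC[x_0,\ldots,x_n]$. A subvariety $X\subset\P$ is a \emph{weighted complete intersection} of multidegree $(d_1,\ldots,d_c)$ if its ideal has homogeneous generators $f_1,\ldots,f_c$, with $\deg f_j=d_j$, that form a regular sequence. Put
$$
C=\{f_1=\ldots=f_c=0\}\subset\Aff^{n+1}\setminus\{0\}.
$$
The group $\CC^*$ acts on $C$ with weights $a_0,\ldots,a_n$, and its orbits are the fibers of the projection $p\colon C\to X$.

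\begin{definition}
The variety $X$ is \emph{quasi-smooth} if $C$ is smooth. The space $\P$ is \emph{well formed} if no $n$ of its weights have a common divisor greater than~$1$. The variety $X$ is \emph{well formed} if $\P$ is, and $X\cap\Sing\P$ is empty or has codimension at least $2$ in~$X$.
\end{definition}

\begin{lemma}[{see~\cite[5.15]{IF00}}]
\label{lemma:sing}
A point of a well formed space $\P$ is singular if and only if the weights of its non-zero coordinates have a common divisor greater than~$1$.
\end{lemma}

\begin{lemma}[{see~\cite[Theorem~3.3.4]{Do82}, \cite[6.14]{IF00}}]
\label{lemma:adjunction}
If a weighted complete intersection $X$ is quasi-smooth and well formed, then $\omega_X\cong\O_X(-I(X))$.
\end{lemma}

The next statement is equivalent to~\cite[Proposition~2.11 and Corollary~2.14]{PS20}. The use of normality in its proof follows A.\,Kuznetsov's argument in~\cite[Remark~2.12]{PS20}, but we extend a line bundle instead of appealing to purity of the branch locus.

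\begin{proposition}
\label{proposition:bundle}
If a weighted complete intersection $X$ is smooth and well formed, then $p\colon C\to X$ is a locally trivial principal $\CC^*$-bundle. In particular, $C$ is smooth, and $\CC^*$ acts on it freely.
\end{proposition}

\begin{proof}
Trivializing $p$ over an open subset $U\subset X$ amounts to finding an invertible regular function $s$ of degree $1$ on $p^{-1}(U)$. Indeed, given $s$ we may assume that $U$ is affine, and then the graded coordinate ring of $p^{-1}(U)$ is $\O_X(U)[s,s^{-1}]$.

Put $X^o=X\setminus\Sing\P$. By Lemma~\ref{lemma:sing}, near a point of $X^o$ one can take for $s$ a Laurent monomial in the coordinates that do not vanish at this point. So $p$ is a principal bundle over $X^o$, and $p^{-1}(X^o)$ is smooth. The complement of $p^{-1}(X^o)$ in $C$ has codimension at least $2$, because $X$ is well formed and the fibers of $p$ are curves. Being a complete intersection smooth in codimension~$1$, the variety $C$ is normal, see~\cite[Proposition~II.8.23]{Ha77}.

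Since $X$ is smooth, every line bundle on $X^o$ extends to $X$: take the closure of a divisor representing it. Hence every point of $X$ has a neighborhood $U$ such that our principal bundle is trivial over $U\cap X^o$. Let $s$ be the corresponding function on $p^{-1}(U\cap X^o)$. By normality both $s$ and $s^{-1}$ extend to $p^{-1}(U)$, so $p$ is trivial over~$U$.
\end{proof}

\section{Weight bound}
\label{section:bound}

Let $X$ be as in Theorem~\ref{theorem:strong}. Put $m=\dim X=n-c$, and order the weights and degrees so that $a_0\le\ldots\le a_n$ and $d_1\le\ldots\le d_c$.

The following relations are known, see~\cite[Lemma~18.14]{IF00}, \cite[\S4]{CCC11}, and~\cite[Lemmas~2.15 and~3.1]{PS20}. We include the usual proofs. They rest on the fact that fewer than $k$ polynomials vanishing at the origin of $\Aff^k$ have another common zero.

\begin{lemma}
\label{lemma:relations}
The weights and degrees have the following properties.
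\begin{itemize}
\item[(i)] For $1\le j\le c$ one has $d_j>a_{m+j}$.
\item[(ii)] Every integer $\delta>1$ divides at least as many degrees as weights.
\item[(iii)] One has $d_c\ge 2a_n$ and $d_1\cdots d_c\ge a_0\cdots a_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails for some $j$. No degree equals a weight, so $d_j<a_{m+j}$, and none of the equations has a linear term. Thus each monomial of $f_1,\ldots,f_j$ is a product of at least two factors taken from $x_0,\ldots,x_{m+j-1}$. These polynomials therefore vanish, together with their differentials, on the subspace
$$
\{x_0=\ldots=x_{m+j-1}=0\}\cong\Aff^{c-j+1}.
$$
The other $c-j$ polynomials vanish at some non-zero point of this subspace. It is a point of $C$ where the Jacobian matrix has rank less than $c$, contrary to Proposition~\ref{proposition:bundle}.

For (ii), suppose that exactly $k$ weights are divisible by $\delta$. The corresponding coordinate subspace $\Lambda\cong\Aff^k$ is fixed pointwise by the $\delta$-th roots of unity, so it is disjoint from $C$ by Proposition~\ref{proposition:bundle}. Hence at least $k$ of the $f_j$ do not vanish identically on $\Lambda$, and their degrees are divisible by~$\delta$.

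The weight $a_n$ divides some $d_j$: this is clear if $a_n=1$, and follows from~(ii) otherwise. As $d_j\neq a_n$, we get $d_c\ge d_j\ge 2a_n$. Finally, summing (ii) over the powers $\delta=q,q^2,\ldots$ of each prime $q$, we see that $\prod a_i$ divides $\prod d_j$. This proves~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:strong}]
The first inequality is contained in Lemma~\ref{lemma:relations}(iii). To prove the second, put
$$
(b_0,\ldots,b_n)=\Big(\underbrace{1,\ldots,1}_{m},\,2,\,d_1,\ldots,d_{c-1},\,\frac{d_c}{2}\Big).
$$
For $i<m$ we have $b_i\le a_i\le a_m$, while for $i>m$ Lemma~\ref{lemma:relations} gives $b_i\ge a_i\ge a_m$. So $(a_i-a_m)(b_i-a_i)\ge 0$ for all $i$, including $i=m$. After division by $a_i$ this reads
$$
b_i-a_i\ge a_m\left(\frac{b_i}{a_i}-1\right).
$$
The product of the ratios $b_i/a_i$ equals $\prod d_j/\prod a_i$, which is at least $1$ by Lemma~\ref{lemma:relations}(iii). Hence their arithmetic mean is at least $1$ as well, and
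\begin{equation}
\label{eq:main}
m+2-I(X)-\frac{d_c}{2}=\sum_{i=0}^n(b_i-a_i)\ge a_m\sum_{i=0}^n\left(\frac{b_i}{a_i}-1\right)\ge 0,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $c=0$, then $\P=X$ is smooth, and all weights equal $1$ by Lemma~\ref{lemma:sing}. If $c\ge 1$, then $m\le n-1$, and Theorem~\ref{theorem:strong} gives
\begin{equation}
\label{eq:chain}
a_n\le\frac{d_c}{2}\le m+2-I(X)\le n+1-I(X).
\end{equation}
By Proposition~\ref{proposition:bundle} the variety $X$ is quasi-smooth, so Lemma~\ref{lemma:adjunction} applies. Since $\O_X(1)$ is ample, in the Fano case one has $I(X)\ge 1$, whence $a_n\le n$ and $d_c\le 2n\le n(n+1)$. In the Calabi--Yau case one has $I(X)=0$, whence $a_n\le n+1$ and $d_c\le 2(n+1)\le (n+1)^2$.
\end{proof}

\begin{remark}[{cf.~\cite[Remark~3.2]{PS20}}]
\label{remark:sharp}
Let $m\ge 1$, and let $a\ge 3$ be odd. The hypersurface
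$$
x_0^{2a}+\ldots+x_{m-1}^{2a}+x_m^a+x_{m+1}^2=0
$$
in $\P(1,\ldots,1,2,a)$ is quasi-smooth and misses the two singular points of the ambient space, so it is smooth and well formed. It has $I(X)=m+2-a$, and both inequalities of Theorem~\ref{theorem:strong} are equalities for it. For $a=n$ it is Fano, and for $a=n+1$ it is Calabi--Yau.
\end{remark}

The proof shows that there are no other extremal families.

\begin{corollary}
\label{corollary:equality}
If $d_c=2(m+2-I(X))$, then $X$ is a hypersurface of degree $2a$ in $\P(1,\ldots,1,2,a)$ for some odd $a\ge 3$. In particular, the bound for the weights in Theorem~\ref{theorem:main} is attained exactly for odd $n$ in the Fano case, and exactly for even $n$ in the Calabi--Yau case.
\end{corollary}

\begin{proof}
By~\eqref{eq:main}, the arithmetic mean of the ratios $b_i/a_i$ equals $1$. Their geometric mean is at least $1$, so $b_i=a_i$ for all $i$. If $c\ge 2$, this gives $d_1=a_{m+1}$, which is excluded. Hence $c=1$, the weights are $1,\ldots,1,2,a$ with $a\ge 2$, and $d_1=2a$. By Lemma~\ref{lemma:relations}(ii) only one weight can be even, so $a$ is odd.

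If $X$ is Fano with $a_n=n$, or Calabi--Yau with $a_n=n+1$, then equality holds throughout~\eqref{eq:chain}, and thus $a_n$ is odd. Remark~\ref{remark:sharp} provides an example whenever $n$ has the required parity.
\end{proof}

\begin{thebibliography}{KMM92}

\bibitem[CCC11]{CCC11}
J.-J.\,Chen, J.\,A.\,Chen, M.\,Chen,
\emph{On quasismooth weighted complete intersections},
J. Algebraic Geom. \textbf{20} (2011), 239--262.

\bibitem[Do82]{Do82}
I.\,Dolgachev,
\emph{Weighted projective varieties},
Group actions and vector fields, Lecture Notes in Math. \textbf{956}, Springer, 1982, 34--71.

\bibitem[Ha77]{Ha77}
R.\,Hartshorne,
\emph{Algebraic geometry},
Graduate Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[IF00]{IF00}
A.\,R.\,Iano-Fletcher,
\emph{Working with weighted complete intersections},
Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 101--173.

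\bibitem[KMM92]{KMM92}
J.\,Koll\'ar, Y.\,Miyaoka, S.\,Mori,
\emph{Rational connectedness and boundedness of Fano manifolds},
J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Ov23]{Ov23}
M.\,Ovcharenko,
\emph{The classification of smooth well-formed Fano weighted complete intersections},
Internat. J. Math. \textbf{34} (2023), 2350064.

\bibitem[PST17]{PST17}
M.\,Pizzato, T.\,Sano, L.\,Tasin,
\emph{Effective nonvanishing for Fano weighted complete intersections},
Algebra Number Theory \textbf{11} (2017), 2369--2395.

\bibitem[PS20]{PS20}
V.\,Przyjalkowski, C.\,Shramov,
\emph{Bounds for smooth Fano weighted complete intersections},
Commun. Number Theory Phys. \textbf{14} (2020), 511--553; arXiv:1611.09556.

\bibitem[PS26]{PS26}
V.\,Przyjalkowski, C.\,Shramov,
\emph{Weighted complete intersections},
De Gruyter Expositions in Math. \textbf{79}, De Gruyter, 2026.

\bibitem[Qu26]{Qu26}
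M.\,I.\,Qureshi,
\emph{On the classification of smooth Fano weighted complete intersections},
arXiv:2612.36529.

\bibitem[Vi22]{Vi22}
A.\,V.\,Vikulova,
\emph{Smooth $l$-Fano weighted complete intersections},
arXiv:2205.06613.

\bibitem[We49]{We49}
H.\,Weyl,
\emph{Inequalities between the two kinds of eigenvalues of a linear transformation},
Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 408--411.

\end{thebibliography}

\end{document}
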